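# Sharp bounds for two and three probes in Yao's table problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_q(n)$ be the largest universe size for which every $n$-set can be stored as a permutation of its elements so that membership is decidable with $q$ adaptive probes. We prove
$$G_2(n)=n\exp\!\Big((1+o(1))\sqrt{2\ln n\,\ln\ln n}\Big),\qquad G_3(n)=\exp\!\Big(\Theta\big(\sqrt n\,(\ln n)^{3/2}\big)\Big),\qquad G_4(n)=\exp\!\big(n^{\Theta(1)}\big).$$
For every fixed $q\ge4$ we remove one exponential from the best known upper bound.

## 1. Introduction

In Yao's full-table model [Y], a set $S\subseteq[m]$ of $n$ keys is stored in a table $T_S$ with $n$ cells, each key appearing exactly once. A deterministic algorithm receives a query $x\in[m]$, probes at most $q$ cells adaptively, and must decide whether $x\in S$. Computation is free. Yao asked for the largest universe size $m=G_q(n)$ for which such a scheme exists. Write $\operatorname{Tow}_1(x)=x$ and $\operatorname{Tow}_{t+1}(x)=2^{\operatorname{Tow}_t(x)}$.

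**Previous results.** Yao proved that $G_1(n)=2n-2$ for $n>2$, and that $G_q(n)$ is finite for $q<\lceil\log_2(n+1)\rceil$. The best upper bounds we know of are due to He [H]:
$$G_2(n)=O(n^2\log^2n),\qquad G_q(n)\le \operatorname{Tow}_{q-1}(n^{1+o(1)})\quad\text{for fixed }q\ge3 .$$
Fiat and Naor [FN] showed that a sufficiently large constant number of probes suffices for universes of size $\exp(\operatorname{poly}(n))$. For small $q\ge2$, the best construction recorded in [H] is Jobson's, which gives $G_q(n)\ge3n-4$.

**New results.** Put $\Lambda=\sqrt{2\ln n\,\ln\ln n}$.

**Theorem 1.** $G_2(n)=n\,e^{(1+o(1))\Lambda}$.

**Theorem 2.** $\ln G_3(n)=\Theta\big(\sqrt n\,(\ln n)^{3/2}\big)$.

**Theorem 3.** For every fixed $q\ge4$,
$$\exp\!\Big(\Omega\big(n^{q-5/2}(\ln n)^{3/2}\big)\Big)\le G_q(n)\le \operatorname{Tow}_{q-2}\big(n^{O(1)}\big).$$

Both the upper and the lower bounds in Theorems 1 and 2 are new. Theorem 3 lowers the four-probe bound from doubly to singly exponential, which is the correct tower height. We do not determine the tower height for $q\ge5$.

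Our constructions are probabilistic. Those for $q\ge3$ also find the cell containing the query. Hence Theorems 2 and 3 hold for the implicit search problem of [FN] as well.

**Conventions.** Throughout, $q$ is fixed and $n$ is sufficiently large. Apart from $\Lambda$, parameters are local to each section. In upper bounds we assume that every query probes exactly $q$ distinct cells. We write $\alpha_i(x;y_1,\dots,y_{i-1})\in[n]$ for the $i$th address probed on query $x$ after replies $y_1,\dots,y_{i-1}$. It is defined arbitrarily if those replies cannot occur.

## 2. Two probes: the upper bound

We use the trace-counting method of [H]. The gain comes from fixing the contents of $n^{1-o(1)}$ first-probe cells at once, instead of only one. Put
$$s=\Big\lceil\sqrt{\tfrac{2\ln n}{\ln\ln n}}\Big\rceil,\quad h=\big\lceil(4ns^s)^{1/(s-1)}\big\rceil,\quad u=2hn,\quad \eta=\tfrac14(2s)^{-s},\quad k=\Big\lfloor\frac{\eta n}{2\ln n}\Big\rfloor .$$
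Both $\ln h$ and $\ln(1/\eta)$ equal $(\frac12+o(1))\Lambda$. Also $\binom hs\ge(h/s)^s\ge2u$. We show that every two-probe scheme has $m<un/k=ne^{(1+o(1))\Lambda}$.

Suppose $m\ge un/k$. Let $J$ consist of the $k$ cells probed first by the most queries. There is a set $U$ of $u$ queries whose first probe lies in $J$. Choose $B\subseteq U$ by including each element independently with probability $p=1/(2h)$. The most likely value of $|B|$ is $up=n$, so $\Pr[|B|=n]\ge1/(u+1)$.

For an injection $\sigma:J\to U$, let $E_\sigma$ be the event that $|B|=n$ and $T_B|_J=\sigma$. Given $\sigma$, each query in $U\setminus\sigma(J)$ has a fixed second address. Group these queries by that address. Cut each group into pieces of size $h$, discarding at most $h-1$ queries per group. This gives at least $(u-k-n(h-1))/h\ge n$ pieces.

Fix a piece $H$. On $E_\sigma$, the content of one cell determines the answers to all queries in $H$, and hence determines $B\cap H$. So $B\cap H$ lies in a family $\mathcal F_{\sigma,H}$ of at most $u$ sets. This family omits at least half of the $s$-subsets of $H$. Since $(1-p)^h\ge\frac12$,
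$$\Pr[B\cap H\notin\mathcal F_{\sigma,H}]\ge\tfrac12(h/s)^sp^s(1-p)^h\ge\eta .$$
The pieces and $\sigma(J)$ are pairwise disjoint, so $\Pr[E_\sigma]\le p^k(1-\eta)^n$. Summing over the at most $u^k$ choices of $\sigma$ gives
$$\frac1{u+1}\le n^ke^{-\eta n}\le e^{-\eta n/2}.$$
This is false, because $u=n^{1+o(1)}$ and $\eta n=n^{1-o(1)}$. ∎

## 3. Two probes: a matching construction

Fix an integer $R\ge2$. We construct a scheme with $m=NK$, where
$$N=\lfloor n/(2R+4)\rfloor,\qquad K=\lfloor e^{(1-1/R)\Lambda}\rfloor .$$
Since $R$ is arbitrary, this completes the proof of Theorem 1.

Each cell will interpret the key it holds through its own random codebook. The first probe reads a shift, as in row displacement [TY], and the second reads a set of queries to accept. For a worst-case $S$, a few cells cannot be given the meaning we want. A reserve area repairs these failures.

### 3.1 Parameters

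Let $\tau=K^{1/R}$, $\lambda=n/N=O(1)$, $\beta=\sqrt{\ln n}$ and $\eta=n^{-1+1/R^2}$. For $r\in[R]$ put
$$s_r=\Big\lceil\frac{8\lambda\beta+\ln(8\tau^r)}{\ln\beta}\Big\rceil,\qquad \ell_r=\Big\lceil\frac{8\lambda K\tau^{1-r}+\ln(8K)}{\ln2}\Big\rceil\le K^2 .$$
Then $s_r\sim\frac rR\cdot\frac{2\ln K}{\ln\ln n}$ and $\ln(\ell_r+1)\sim\frac{R+1-r}R\ln K$. Using $r(R+1-r)\le(R+1)^2/4$, we get
$$s_r\ln(\ell_r+1)\le\big((1-R^{-2})^2+o(1)\big)\ln n .$$
Therefore
$$e^{-1}(\ell_r+1)^{-s_r}\ge\eta. \tag{1}$$

### 3.2 The query algorithm

Identify the universe with $[N]\times[K]$, and call $\{i\}\times[K]$ *bucket* $i$. We use $R+2$ disjoint regions of $N$ cells each, at most $n/2$ cells in total. Each of these cells $j$ has a codebook $\phi_j$, defined on all keys. All values $\phi_j(y)$ are chosen independently, as follows.

* **Control region.** There is one cell $i$ for each bucket $i$. With probability $1/K$, the value $\phi_i(y)$ is a uniform element of $[R]\times\mathbb Z_N$. Otherwise it is $\bot$.
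* **Data region $r$, for $r\in[R]$.** Its cells are indexed by $\mathbb Z_N$. The value $\phi_j(y)$ is a subset of the universe, containing each key independently with probability $1/(\ell_r+1)$.
* **Reserve region.** It contains $\lfloor N/K\rfloor$ disjoint blocks of $K$ cells. The value $\phi_j(y)$ is a uniform bit.

Also fix a map $\psi$ from keys to reserve blocks with at most $2K^2$ keys mapped to each block.

On query $x=(i,g)$, read the key $y$ in control cell $i$.

* If $\phi_i(y)=(r,t)$, let $j$ be cell $g+t$ of data region $r$. Read its key $z$, and accept if and only if $x\in\phi_j(z)$.
* If $\phi_i(y)=\bot$, let $j$ be the $g$th cell of block $\psi(y)$. Read its key $z$, and output $\phi_j(z)$.

By Chernoff's inequality and a union bound, with probability $1-o(1)$,
$$|\{y:\phi_i(y)\ne\bot\}|\le2N\le n/4\quad\text{for every control cell }i. \tag{2}$$

### 3.3 Storing a set

Fix $S$ and start with an empty table. A *request* at a cell $j$ specifies a set $\Gamma$ of desired codebook values. If some currently unplaced $y\in S$ has $\phi_j(y)\in\Gamma$, we place the least such key in $j$. Otherwise the request *fails*. The procedure aborts at the $D$th failure, where
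$$D=\lceil2\ln(4m)/\eta\rceil=n^{1-1/R^2+o(1)}.$$
Every request will have the following property.

> (∗) The procedure has not yet inspected $\phi_j$, and a random value of $\phi_j$ lies in $\Gamma$ with probability at least $\eta$.

**Phase 1: control cells.** Let $a_i$ be the number of keys of $S$ in bucket $i$. The *class* of the bucket is the least $r\in[R]$ with $a_i\le\tau^r$. At most $n\tau^{1-r}$ buckets have class $r$. We process the buckets in turn, routing those of class $r$ to data region $r$.

For a cell $j$ of that region, let $L(j)$ count the queries routed to it so far, and let $P(j)$ count those of them that belong to $S$. Define the potentials
$$\Phi=\frac1N\sum_j\beta^{P(j)},\qquad \Psi=\frac1N\sum_j2^{L(j)} .$$
Call a shift $t\in\mathbb Z_N$ *good* for the current bucket $i$ if routing each query $(i,g)$ to cell $g+t$ has these four effects:

1. it multiplies $\Phi$ by at most $1+8\beta a_i/N$;
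2. it multiplies $\Psi$ by at most $1+8K/N$;
3. it keeps $P(j)\le s_r$ for all $j$;
4. it keeps $L(j)\le\ell_r$ for all $j$.

Suppose all earlier shifts were good. We claim that each condition fails for at most $1/8$ of the shifts. A uniform shift sends the bucket's queries to distinct cells, each uniformly distributed. The expected increases of $\Phi$ and $\Psi$ are therefore $(\beta-1)a_i\Phi/N$ and $K\Psi/N$. Markov's inequality handles conditions 1 and 2.

Since the earlier shifts were good, $\Phi\le e^{8\lambda\beta}$ and $\Psi\le e^{8\lambda K\tau^{1-r}}$. So the fraction of cells with $P(j)=s_r$ is at most $1/(8\tau^r)$, and the fraction with $L(j)=\ell_r$ is at most $1/(8K)$. Union bounds over the bucket's $a_i\le\tau^r$ members of $S$ and over its $K$ queries handle conditions 3 and 4.

At control cell $i$, request the set of pairs $(r,t)$ with $t$ good. This set has probability at least $1/(2RK)\ge\eta$. If the request succeeds, route the bucket by the resulting shift. If it fails, do not route the bucket, and call it *spoiled*.

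**Phase 2: data cells.** At each data cell $j$, request the sets that agree with $S$ on all queries routed to $j$. In region $r$, a random set does so with probability at least
$$(\ell_r+1)^{-s_r}\Big(1-\frac1{\ell_r+1}\Big)^{\ell_r}\ge\eta,$$
by (1). If the request fails, every bucket with a query routed to $j$ becomes spoiled. Each failure spoils at most $K^2$ buckets.

**Phase 3: repairs.** For each spoiled bucket $i$, make the following attempt.

1. Empty control cell $i$.
2. Place in it an unplaced key $y\in S$ such that $\phi_i(y)=\bot$ and block $\psi(y)$ has not been tried. Abort if there is no such key.
3. At the $K$ cells of that block, request the $K$ membership bits of the bucket.

Repeat until all $K$ requests of one attempt succeed.

Finally, put the unplaced keys in the empty cells arbitrarily. If the procedure does not abort, every query is answered correctly. Unspoiled buckets use correct data cells, and spoiled buckets use correct reserve blocks.

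### 3.4 One choice of codebooks works for all sets

At least $n/2$ keys are unplaced throughout the three phases. By (∗), each request fails with probability at most $e^{-\eta n/2}$, conditionally on the past. There are at most $n$ requests. So for a fixed $S$, the probability of reaching $D$ failures is at most
$$2^ne^{-\eta nD/2}\le(2m)^{-n}.$$
There are at most $m^n$ sets $S$. Hence we can fix codebooks that satisfy (2) and for which no $S$ reaches $D$ failures.

It remains to check that Phase 3 always finds a key $y$. Each attempt either repairs a spoiled bucket or contains a failure, so at most $DK^2+D$ blocks are tried. At most $2K^2(DK^2+D)=o(n)$ keys point to these blocks. By (2), at most $n/4$ keys have $\phi_i(y)\ne\bot$. Thus one of the at least $n/2$ unplaced keys is suitable. This proves Theorem 1. ∎

## 4. The construction for three or more probes

Say that a query algorithm *finds* $S$ if, for some ordering of $S$ in the table, every query $x\in S$ reads the key $x$.

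**Proposition 4.** For every $m\ge n$ there is a distribution on two-probe algorithms for $n$ cells such that each fixed $n$-set $S\subseteq[m]$ is found with probability at least $1-\exp(-c\sqrt n(\ln n)^{3/2})$. Here $c>0$ is an absolute constant.

*Proof of the lower bounds in Theorems 2 and 3.* As in the rainbows of [FN], we let a tuple of stored keys serve as a seed. Put $t=q-2$. For each $t$-tuple $\mathbf y$ of distinct keys, independently sample an algorithm $\mathcal A_{\mathbf y}$ for $n-t$ cells from Proposition 4. A query $x$ reads the tuple $\mathbf y$ in the first $t$ cells and runs $\mathcal A_{\mathbf y}$ on the remaining cells. It accepts if and only if it has seen $x$.

A set $S$ can be stored if, for some tuple $\mathbf y$ from $S$, the algorithm $\mathcal A_{\mathbf y}$ finds the other $n-t$ keys. There are $(1-o(1))n^t$ tuples, giving independent chances. All of them fail with probability $\exp(-\Omega(n^{t+1/2}(\ln n)^{3/2}))$. A union bound over at most $m^n$ sets succeeds whenever $\ln m\le c'n^{t-1/2}(\ln n)^{3/2}$, for a small constant $c'>0$. ∎

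We now prove Proposition 4. Two keys that exchange their home cells can still be found in two probes, because each reveals where the other went. The free choice of an exchange partner will select a hash function for the rest of a bucket.

### 4.1 The algorithm

Let $k=\lceil0.9n\rceil$, and let $a:[m]\to[k]$ be a uniformly random function. For each $i\in[k]$ and $y\in[m]$, independently choose $f_{i,y}:[m]\to[n]\cup\{*\}$ as follows.

* With probability $1/2$ the function is *plain*. Each value is independently $*$ with probability $1/2$, and otherwise uniform in $[n]$.
* Otherwise, choose a *scale* $s$ uniformly from $\{2,4,\dots,2^{\lceil\log_2n\rceil}\}$. Each value is independently $*$ with probability $1/s$, and otherwise uniform in $[n]\setminus[k]$.

On query $x$, read the key $y$ in cell $a(x)$. If $f_{a(x),y}(x)=*$, next probe cell $a(y)$. Otherwise probe cell $f_{a(x),y}(x)$.

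### 4.2 Bucket sizes

Fix $S$, and define the buckets $B_i=S\cap a^{-1}(i)$. A key that is alone in its bucket is a *singleton*. Put $W=\lceil\frac1{10}\sqrt{n\ln n}\rceil$ and $w=\lceil n^{2/3}\rceil$. Except with probability $\exp(-\Omega(\sqrt n(\ln n)^{3/2}))$, the following hold.

* (a) The singletons outnumber the buckets of size at least 2 by at least $n/20$.
* (b) At least $n/6$ buckets have size exactly 2.
* (c) The buckets of size greater than $n^{1/4}$ contain fewer than $W$ keys in total.
* (d) The buckets of size greater than $\frac1{10}\ln n$ contain fewer than $w$ keys in total.

To see this, let $\mu=10/9$. The quantities in (a) and (b) have expectations asymptotic to $0.9((1+2\mu)e^{-\mu}-1)n>0.054n$ and $0.45\mu^2e^{-\mu}n>0.18n$, respectively. By the bounded differences inequality, (a) and (b) fail with probability $e^{-\Omega(n)}$.

Suppose the buckets of size greater than $L$ contain at least $z\ge L$ keys. Then some $z$ keys lie in a set of $r=\lceil z/L\rceil\le2z/L$ buckets. This has probability at most
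$$\binom nzk^r(r/k)^z\le\big(7n^{2/L}/L\big)^z .$$
The bound is $e^{-\Omega(W\ln n)}$ for (c) and at most $e^{-w}$ for (d).

Fix a function $a$ satisfying (a)–(d). It suffices to build a suitable table with probability $1-e^{-\Omega(n^{2/3})}$.

### 4.3 Trials

Initially put every singleton $v$ in cell $a(v)$. A cell is *free* if it lies outside $a(S)$ and is currently empty.

A *trial* is a pair $(i,v)$ with $|B_i|\ge2$ and $v$ a singleton. It is *valid* if $f_{i,v}$ equals $*$ at exactly one key $u\in B_i$, and $f_{a(v),u}(v)=*$. Given the first condition, the second has probability at least $1/4$. A valid trial *succeeds* if $f_{i,v}$ maps $B_i\setminus\{u\}$ injectively to free cells.

To *apply* a successful trial, put $v$ in cell $i$, put $u$ in cell $a(v)$, and put each other $x\in B_i$ in cell $f_{i,v}(x)$. Every query in $B_i\cup\{v\}$ then reads its own key. The number of free cells always equals the sum of $|B_i|-1$ over the nonempty buckets not yet placed.

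Trial $(i,v)$ involves only the functions $f_{i,v}$ and $f_{a(v),u}$ for $u\in B_i$. Distinct trials therefore use independent randomness.

### 4.4 Greedy placement

Set aside disjoint sets $V_1,V_2$ of $\lfloor n/60\rfloor$ singletons each. Process the buckets of size at least 2 in decreasing order of size, stopping when $w$ buckets remain. By (b), the remaining buckets have size 2. For each processed bucket, apply a successful trial with an unused singleton outside $V_1\cup V_2$. By (a), at least $n/60$ such singletons are available.

Conditionally on the past, each of these trials succeeds with probability $\Omega(n^{-1/3})$. There are three cases.

* **$|B_i|>\frac1{10}\ln n$.** With probability $\Omega(1/\ln n)$, the function $f_{i,v}$ has a scale $s\in[|B_i|,2|B_i|)$. The trial is then valid with probability at least $1/(8e)$. The other keys are sent independently to the at least $n/11$ cells outside $[k]$. If $|B_i|>n^{1/4}$, then by (c) they reach distinct free cells with probability at least $(1-11W/n)^W=n^{-0.11-o(1)}$. Otherwise, by (d), they do so with probability at least $(1-11w/n)^{n^{1/4}}=1-o(1)$.
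* **$3\le|B_i|\le\frac1{10}\ln n$.** By (b), at least $n/6$ cells remain free even after this bucket is placed. Plain functions give success probability at least $\frac1{16}12^{-|B_i|}\ge\frac1{16}n^{-1/4}$.
* **$|B_i|=2$.** Write $(i,v)\to j$ if the trial is valid and sends the key other than $u$ to cell $j$. Plain functions give
$$\Pr[(i,v)\to j]\ge\frac1{32n}\quad\text{for every }j\in[n]. \tag{3}$$
These events are disjoint for different $j$, and at least $w$ cells are free.

So the greedy placement fails with probability at most $ne^{-\Omega(n^{2/3})}$.

### 4.5 Filling the last cells

Condition on a successful greedy placement. No trial involving $V_1\cup V_2$ has been inspected. Pair the $w$ remaining buckets arbitrarily with the $w$ free cells.

A *switch* for such a pair $(i,j)$ is a triple $(i',v_1,v_2)$ with $v_1\in V_1$ and $v_2\in V_2$, where $B_{i'}$ is a placed bucket of size 2 that took a free cell $j'$, and
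$$(i,v_1)\to j',\qquad (i',v_2)\to j .$$
Given a switch, undo the placement of $B_{i'}$, returning its singleton to its original cell. Then apply these two trials. This places $B_i$ and fills $j$.

We claim that each pair $(i,j)$ has $3w$ pairwise disjoint switches, except with probability $e^{-\Omega(n)}$.

First go through $v_1\in V_1$. If $(i,v_1)\to j'$, where $j'$ was taken by a size-2 bucket $i'$ not yet collected, then collect $i'$ together with $v_1$. At least $n/6-w-n/60\ge n/8$ placed size-2 buckets are always uncollected. By (3), each step succeeds with conditional probability at least $1/256$. By Chernoff's inequality we collect $\Omega(n)$ buckets, except with probability $e^{-\Omega(n)}$.

Next go through $v_2\in V_2$. While fewer than $3w$ switches have been found, $\Omega(n)$ collected buckets are unused. By (3) and independence, with conditional probability $\Omega(1)$ one of them satisfies $(i',v_2)\to j$. This gives a new switch, disjoint from the earlier ones. Chernoff's inequality now proves the claim.

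By a union bound, the claim holds for all $w$ pairs at once, except with probability $e^{-\Omega(n)}$. A switch meets at most three members of a disjoint family. So we can greedily choose disjoint switches, one for each pair. Performing them completes the table and proves Proposition 4. ∎

## 5. Three probes: the upper bound

The following lemma is He's membership-to-search reduction [H], followed by a pigeonhole step. We include its proof.

**Lemma 5.** Let $M\ge n$, and suppose a $q$-probe scheme exists with $m>n^q(nM)^{q+1}$. Then there is a set $V$ of $M$ keys, all with the same first address, such that for every $n$-set $S\subseteq V$, every query $x\in S$ reads $x$.

*Proof.* Call a transcript of $q$ addresses and $q$ distinct replies *blind* if some query different from all the replies follows it and accepts. Fix one such query for each blind transcript. That query and the $q$ replies form the transcript's *core*. If $T_S$ agrees with the transcript, correctness forces $S$ to contain the core.

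There are at most $(nm)^q$ cores. A random $nM$-subset of $[m]$ contains a core with probability at most $(nm)^q(nM/m)^{q+1}<1$. Choose a subset containing no core, and keep $M$ of its keys with a common first address. ∎

Now let $q=3$, $s=\lceil3\sqrt{n\ln n}\rceil+2$ and $M=2n^{4s+3}$. We show that no set $V$ as in Lemma 5 exists. This gives $\ln G_3(n)=O(s\ln n)$ and completes Theorem 2.

Colour each $(x,y)\in V^2$ by $(\alpha_2(x;y),\alpha_2(y;x))$. Some colour class $E$ has density at least $n^{-2}$. For integers $a,b\in[s,2s]$, an *$(a,b)$-biclique* is a tuple $(x_1,\dots,x_a;y_1,\dots,y_b)$ with every $(x_i,y_j)\in E$. Repeated entries are allowed. Two applications of Jensen's inequality show that there are at least $n^{-2ab}M^{a+b}$ such tuples.

Choose one uniformly. Given the $x$-side, the $y_j$ are independent and uniform in its common neighbourhood. That neighbourhood has fewer than $n^3$ elements with probability at most
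$$\frac{M^an^{3b}}{n^{-2ab}M^{a+b}}=\Big(\frac{n^{2a+3}}M\Big)^b\le2^{-s}.$$
The same holds with the sides exchanged.

Write $n$ as a sum of $2\lfloor n/(2s)\rfloor$ integers in $[s,2s]$, and pair these integers. Sample independent uniform bicliques with the paired side lengths, and list all their entries as $z_1,\dots,z_n$. Any two entries coincide with probability at most $2^{-s}+n^{-3}$. So all entries are distinct with probability $1-o(1)$.

For $i,j\in[n]$, let $I_{ij}$ be the set of positions other than $j$ on the side opposite to position $i$ in its biclique. Condition on all entries outside $I_{ij}$, which include $z_i$ and $z_j$. The addresses
$$\alpha_3(z_l;z_i,z_j),\qquad l\in I_{ij},$$
are then at least $s-1$ independent, identically distributed elements of $[n]$. By Maclaurin's inequality, they are most likely to be distinct when their distribution is uniform. So they are distinct with probability at most $\exp(-\binom{s-1}2/n)\le n^{-4}$.

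We can therefore fix distinct $z_1,\dots,z_n$ such that, for every $i$ and $j$, two of these addresses coincide. Store $S=\{z_1,\dots,z_n\}$. The common first cell holds some $z_i$. By the choice of $E$, all queries on the side opposite to $i$ probe the same second cell, which holds some $z_j$. Two queries $z_l,z_{l'}$ with $l,l'\in I_{ij}$ then probe the same third cell. Neither equals $z_i$ or $z_j$, so one of them never reads its own key. This contradicts Lemma 5. ∎

## 6. Four or more probes: the upper bound

We do not look for a homogeneous set. We find a binary tree of keys in which the keys below any node cannot be distinguished using keys outside that node. For colourings of 4-sets, this costs only one exponential.

### 6.1 A tree lemma

Let $U$ be an ordered set. Let $\chi$ colour its nonempty subsets of size at most 4 with $C\ge2$ colours.

A *$(b,d)$-tree* is a complete $b$-ary tree of depth $d$ whose leaves are distinct elements of $U$, increasing from left to right. A *$(b',d)$-subtree* keeps the root and $b'$ children of every kept internal node. Induction on $d$ gives the following pigeonhole principle.

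> (P) If the leaves of a $(kb,d)$-tree are coloured with $k$ colours, then some $(b,d)$-subtree has all its leaves of one colour.

For a node $v$, let $X_v$ be the set of leaves below $v$. Let $L_v$ and $R_v$ be the sets of leaves to the left and to the right of $X_v$. Say that a set $Y$ *does not split* $v$ if $\chi(Y\cup\{x\})$ is the same for all $x\in X_v$.

Let $P\subseteq U$ be disjoint from the leaves. The tree is *forward over $P$* if no node $v$ is split by a set $Y\subseteq P\cup L_v\cup R_v$ with $|Y|\le3$ and $|Y\cap R_v|\le1$. Define *backward over $P$* in the same way, with $|Y\cap L_v|\le1$ instead. Both properties pass to subtrees.

**Lemma 6.** For fixed $d$ and all $b\ge2$, $p\ge1$, there is an integer $N=N_d(b,p)\le C^{(b+p)^{O_d(1)}}$ with the following property. If $|P|\le p$, then every $(N,d)$-tree with leaves outside $P$ has a $(b,d)$-subtree that is forward over $P$. It also has one that is backward over $P$.

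*Proof.* By symmetry it suffices to treat the forward case. Take $N_0=1$. For $d\ge1$ put
$$N'=N_{d-1}(b,p+b^d),\qquad k=(N')^{db^d},\qquad N_d(b,p)=C^{(p+1)^3}(2k)^bN' .$$
The size bound follows by induction. An $(N',d-1)$-tree has at most $k$ different $(b,d-1)$-subtrees.

Colour each leaf $x$ by the list of values $\chi(Y\cup\{x\})$ for $Y\subseteq P$ with $|Y|\le3$. By (P), there is a subtree $\mathcal U_0$ of arity $(2k)^bN'$ on which this list is constant.

For $i=1,\dots,b$ we construct a $(b,d-1)$-tree $\mathcal B_i$, together with a subtree $\mathcal U_i$ of $\mathcal U_{i-1}$ of arity $(2k)^{b-i}N'$ lying to its right. Prune the tree below the first child of the root of $\mathcal U_{i-1}$ to an $(N',d-1)$-tree $\mathcal W$. Delete that child from $\mathcal U_{i-1}$, and prune what remains to a tree $\mathcal U'$ of half the arity of $\mathcal U_{i-1}$.

Let $P_i$ consist of $P$ and the leaves of $\mathcal B_1,\dots,\mathcal B_{i-1}$. For each leaf $y$ of $\mathcal U'$ we have $|P_i\cup\{y\}|\le p+b^d$. By induction, $\mathcal W$ has a $(b,d-1)$-subtree that is forward over $P_i\cup\{y\}$. Colour $y$ by this subtree. By (P), one choice $\mathcal B_i$ works for all leaves $y$ of a subtree $\mathcal U_i$ of the required arity.

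Join $\mathcal B_1,\dots,\mathcal B_b$ under the root. The condition at the root holds by the choice of $\mathcal U_0$. At a node of $\mathcal B_i$, an admissible set $Y$ contains at most one leaf $y$ of the later trees $\mathcal B_j$. Such a $y$ is a leaf of $\mathcal U_i$, so the condition holds by the choice of $\mathcal B_i$. ∎

We apply the lemma once in each direction. The second application has constant $b$ and $p$, so its cost is only polynomial.

**Lemma 7.** Suppose $C=n^{O(1)}$ and $|U|\ge\exp(n^A)$ for a sufficiently large constant $A$. Then $U$ contains an $n$-set $S$ whose largest $2^q$ elements are the leaves of a $(2,q)$-tree with this property: no node $v$ is split by any $Y\subseteq S\setminus X_v$ with $|Y|\le3$.

*Proof.* Let $b=N_q(2,1)=n^{O(1)}$. Let $Z_0$ consist of the first $nb^{q2^q}$ elements of $U$. Since $N=N_q(b,|Z_0|)\le\exp(n^{O(1)})$, we can arrange later elements of $U$ into an $(N,q)$-tree. By Lemma 6, it has a $(b,q)$-subtree $\mathcal T$ that is forward over $Z_0$.

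For each $z\in Z_0$, Lemma 6 gives a $(2,q)$-subtree of $\mathcal T$ that is backward over $\{z\}$. There are at most $b^{q2^q}$ binary subtrees, so one of them works for at least $n$ choices of $z$. Let $S$ consist of its leaves and a set $Z$ of $n-2^q$ of those choices.

Let $Y\subseteq S\setminus X_v$ with $|Y|\le3$. If $|Y\cap R_v|\le1$, the forward property applies. Otherwise $Y$ has at most one element in $Z\cup L_v$, and the backward property over a suitable $\{z\}$ applies. ∎

### 6.2 Proof of the upper bound in Theorem 3

Fix $q\ge4$. Suppose a $q$-probe scheme exists with $m\ge\operatorname{Tow}_{q-2}(n^{A'})$ for a large constant $A'$. Lemma 5 gives a set $V$ of size at least $\operatorname{Tow}_{q-2}(n^{A'-1})$.

Colour each $q$-set $\{w_1<\dots<w_q\}\subseteq V$ by the list of addresses
$$\alpha_i(w_{j_0};w_{j_1},\dots,w_{j_{i-1}}),\qquad i\in[q],\quad j_0,\dots,j_{i-1}\in[q].$$
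There are $C=n^{O(1)}$ colours.

We use the Erdős–Rado step [ER]. It says that every $C$-colouring of the $r$-subsets of an ordered set of size $(2C)^{M^r}$ has an $M$-subset on which the colour of an $r$-set depends only on its $r-1$ smallest elements. To prove it, repeatedly select the least remaining point. Classify the other remaining points by the colours they form with the $(r-1)$-sets of selected points, and keep the largest class.

Apply this step $q-4$ times. If $A'$ is large enough, we obtain a set of at least $\exp(n^A)+q$ keys on which the colour of a $q$-set depends only on its four smallest elements. Set aside its largest $q$ keys, and call the rest $U$. For nonempty $W\subseteq U$ with $|W|\le q$, let $\chi(W)$ be the colour of $W$ together with the first $q-|W|$ keys set aside. If $|W|\ge4$, then $\chi(W)$ equals the value of $\chi$ on the four smallest elements of $W$.

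Store the set $S$ given by Lemma 7. Let $v$ be a node, and let $Y\subseteq S\setminus X_v$ with $|Y|\le q-1$. Since $X_v$ is an interval of $S$, every $x\in X_v$ has the same rank in $Y\cup\{x\}$. If this rank exceeds 4, then $\chi(Y\cup\{x\})$ does not depend on $x$. Otherwise $\chi(Y\cup\{x\})=\chi(Y'\cup\{x\})$, where $Y'$ consists of the $\min(3,|Y|)$ smallest elements of $Y$. By Lemma 7, this again does not depend on $x$. Equal colours and equal ranks give the following.

> If all queries in $X_v$ have received the same $i\le q-1$ replies, and none of these replies lies in $X_v$, then they all probe the same cell next.

Start at the root. At each step, all queries below the current node probe one common cell. Move to a child whose leaves do not include the key in that cell. After $q$ steps we reach a leaf $x\in S$ whose query has made $q$ probes without reading $x$. This contradicts Lemma 5 and proves Theorem 3. ∎
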